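\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Keum's vanishing theorem by counting orbits]
{Keum's vanishing theorem on fake projective planes, by counting orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J29, 14F08}

\begin{abstract}
We give a short proof of Keum's vanishing theorem for fake projective planes with $21$ or $9$ automorphisms. If the vanishing failed, the surface would carry an invariant effective $0$-cycle of degree $4$ or $8$, while every orbit has $3$, $7$, $9$ or $21$ points. One argument covers both groups. It uses no fixed point formula and no quotient surface.
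\end{abstract}

\maketitle

A {\it fake projective plane} is a smooth compact complex surface, other than $\bbP^2$, whose Betti numbers are $1,0,1,0,1$. Such a surface $X$ has $p_g=q=0$ and an ample canonical class with $K_X^2=9$, and it is a quotient of the complex $2$-ball (\cite{Aubin}, \cite{Yau}). The group $\Pic(X)=H^2(X,\bbZ)$ has torsion subgroup isomorphic to $H_1(X,\bbZ)$. Modulo torsion it is generated by any ample line bundle $L$ with $L^2=1$, called an {\it ample generator}. The {\it degree} of a line bundle or divisor $M$ is $\deg M:=M\cdot L$. Thus $M^2=(\deg M)^2$, $\deg K_X=3$, and every curve has positive degree.

Fake projective planes were classified by Prasad and Yeung \cite{PY} and by Cartwright and Steger (\cite{CS}, \cite{CS2}). The two largest automorphism groups in the list are $7:3$, the non-abelian group of order $21$, and $C_3^2$. For these groups the first homology is as follows (\cite{CS2}, reproduced in \cite{GKS}, Table A):
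\begin{equation}\label{H1}
H_1(X,\bbZ)\cong
\begin{cases}
C_2^3,\ C_2^4\ \text{or}\ C_2^6 & \text{if } \Aut(X)\cong 7:3,\\
C_7,\ C_{14}\ \text{or}\ C_2^2\times C_{13} & \text{if } \Aut(X)\cong C_3^2.
\end{cases}
\end{equation}
Multiplication by $3$ is bijective on each of these six groups. Since $K_X-3L$ is a torsion class, there is exactly one $L_0\in\Pic(X)$ with $3L_0=K_X$.

The purpose of this note is to give a simple proof of the following two theorems of Keum \cite{K17}.

\begin{theorem}\label{main}
If $X$ is a fake projective plane with $\Aut(X)\cong 7:3$, then
$$H^i(X,2L)=0$$
for all $i$ and all ample generators $L$. In addition, $H^i(X,2L_0)=H^i(X,L_0)=0$ for all $i$.
\end{theorem}

\begin{theorem}\label{main2}
If $X$ is a fake projective plane with $\Aut(X)\cong C_3^2$, then
$$H^i(X,2L)=0$$
for all $i$ and all ample generators $L$ such that $\Aut(X)$ fixes the class of $2L$. This includes $L=L_0+t$ whenever $2t=0$. In addition, $H^i(X,2L_0)=H^i(X,L_0)=0$ for all $i$.
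\end{theorem}

We derive both from one statement. Its proof is independent of the classification. The list \eqref{H1}, on which \cite{K17} also relies, is needed only to see that the line bundles above have invariant classes.

\begin{theorem}\label{inv}
Let $X$ be a fake projective plane and $G\subset\Aut(X)$ a subgroup isomorphic to $7:3$ or $C_3^2$. Let $M$ be a line bundle of degree $1$ or $2$ with $g^*M\cong M$ for all $g\in G$. Then $H^i(X,M)=0$ for all $i$.
\end{theorem}

The idea is to use twice the fact that a group of odd order acting on a point or a projective line has a fixed point. If $M$ is effective, the first use gives an invariant curve of degree $1$ or $2$. The second gives an invariant effective divisor of degree $4$ or $8$ on that curve. But neither $4$ nor $8$ is a sum of lengths of orbits.

\begin{corollary}\label{cor}
On a fake projective plane $X$ with $\Aut(X)\cong 7:3$ or $C_3^2$, the sequence
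$$\calO_X,\ -L_0,\ -2L_0$$
is exceptional.
\end{corollary}

All of these statements are known, and several proofs exist. Keum \cite{K17} works on the quotient of $X$ by an automorphism of order $7$ or $3$, using his description of these quotients \cite{K08}; in order $7$ he analyses three types of elliptic fibrations. Galkin, Katzarkov, Mellit and Shinder \cite{GKMS}, who conjectured the existence of such exceptional sequences, treat the group $7:3$ by computing its representation on $H^0(X,4L_0)$ from the holomorphic Lefschetz formula and the fixed point data of \cite{K08}. Galkin, Karzhemanov and Shinder \cite{GKS} extend this approach to both groups and to twists by invariant torsion classes. For $C_3^2$ they pass to a Heisenberg group, obtained from the fact that a certain lattice does not lift to $\mathrm{SU}(2,1)$. The proofs in \cite{GKMS} and \cite{GKS} are the shortest earlier ones known to us. Closest to ours are those of Lai and Yeung \cite{LY} and, for twists in the case $7:3$, of Di Brino and Di Cerbo \cite{DD}. They take a curve invariant under a cyclic subgroup, bound its singularities by means of hyperbolic geometry and the absence of totally geodesic curves, and then study the fixed points on its normalization. The paper \cite{LY} also covers some planes with $\Aut(X)\cong C_3$, to which our argument does not apply.

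We borrow our first step from these works. The bound $h^0(X,2L)\le 2$ is in \cite{GKMS}, and the passage to an invariant curve is in \cite{K17}, \cite{LY} and \cite{DD}. The step we have not found elsewhere is Proposition \ref{curve}, which produces an invariant $0$-cycle and counts its points. It makes it unnecessary to know the number or the types of the fixed points of individual automorphisms, the character of any representation, or the singularities of the curve.

\bigskip
{\bf Notation}
\begin{itemize}
\item $X$: a fake projective plane, with $\Pic(X)$ written additively
\item $G$: a subgroup of $\Aut(X)$ isomorphic to $7:3$ or $C_3^2$
\item $C_n$: the cyclic group with $n$ elements
\item $h^i(X,M):=\dim H^i(X,M)$ and $\chi(M):=\sum_i(-1)^ih^i(X,M)$
\item $|M|$: the projective space of effective divisors in the class of $M$
\end{itemize}

\section{Preliminaries}

\begin{lemma}\label{RR}
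Let $M$ be a line bundle of degree $d$ on $X$.
\begin{enumerate}
\item $\chi(M)=(d-1)(d-2)/2$.
\item If $d=4$, then $h^0(X,M)=3$ and $h^1(X,M)=0$.
\item If $d=2$, then $h^0(X,M)\le 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is the Riemann--Roch formula. If $d=4$, then $M-K_X$ is ample, so (2) follows from (1) and Kodaira vanishing. If $d=2$ and $|M|\neq\emptyset$, the addition map $|M|\times|M|\to|2M|\cong\bbP^2$ has finite fibres, since an effective divisor is a sum of two effective divisors in only finitely many ways. Hence $\dim|M|\le1$.
\end{proof}

\begin{lemma}\label{odd}
If $G$ acts on $\bbP^0$ or $\bbP^1$ by projective transformations, it fixes a point. In particular, every representation of $G$ of dimension $1$ or $2$ contains an invariant line.
\end{lemma}

\begin{proof}
A finite subgroup of $\mathrm{PGL}_2(\bbC)$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. The image of $G$ has odd order, so it is cyclic, and a generator has a fixed point.
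\end{proof}

The first assertion of the next lemma follows from \cite{K08}, but we prove it directly. We use the standard fact that a smooth compact ball quotient has ample cotangent bundle (\cite{Laz}, Section 6.3.B).

\begin{lemma}\label{orbit}
The group $G$ fixes no point of $X$. Consequently, $X$ has no $G$-invariant effective $0$-cycle of degree $4$ or $8$.
\end{lemma}

\begin{proof}
Suppose that $G$ fixes $x$. By Cartan's lemma the action is linear in suitable local coordinates $(u,v)$ at $x$. By Lemma \ref{odd} and complete reducibility we may take it to be diagonal. Since $G$ is not cyclic, the character by which it acts on $u$ has an element $g\ne1$ in its kernel. Then $g$ fixes the $u$-axis pointwise, so its fixed locus has a component $F$ which is a smooth compact curve. Along $F$ the eigenspaces of $dg$ give a splitting
$$T_X|_F\cong T_F\oplus\calO_F(F).$$
Thus $\calO_F(-F)$ is a quotient of the ample bundle $\Omega^1_X|_F$, and $F^2<0$. This contradicts $F^2=(\deg F)^2$.

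Every orbit therefore has length $3$, $7$, $9$ or $21$. An invariant effective $0$-cycle is a sum of orbits, so its degree is $3a+7b$ with integers $a,b\ge0$. Neither $4$ nor $8$ has this form.
\end{proof}

\section{Proof of Theorem \ref{inv}}

\begin{proposition}\label{curve}
There is no $G$-invariant reduced irreducible curve of degree $1$ or $2$ on $X$.
\end{proposition}

\begin{proof}
Suppose that $C$ is such a curve, and put $n=4/\deg C$, so that $nC$ has degree $4$. The action of $G$ on rational functions makes the exact sequence
\begin{equation}\label{seq}
0\to\calO_X((n-1)C)\to\calO_X(nC)\to\calO_C(nC)\to0
\end{equation}
equivariant. We claim that $H^0(C,\calO_C(nC))$ has a $G$-invariant subspace $V$ of dimension $1$ or $2$.

If $\deg C=2$, let $V$ be the image of $H^0(X,2C)$. By Lemma \ref{RR},
$$\dim V=3-h^0(X,C)\in\{1,2\}.$$

If $\deg C=1$, let $V$ be the whole space. We have $h^1(X,4C)=0$ and
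$$h^2(X,3C)=h^0(X,K_X-3C)\le p_g=0.$$
So \eqref{seq} gives $H^1(C,\calO_C(4C))=0$, and
$$\dim V=\chi(4C)-\chi(3C)=3-1=2.$$

By Lemma \ref{odd}, some non-zero $s\in V$ spans an invariant line. Since $C$ is reduced and irreducible, the zero scheme of $s$ is finite, of length
$$\deg\calO_C(nC)=nC^2=4\deg C\in\{4,8\}.$$
This scheme is $G$-invariant, so its $0$-cycle contradicts Lemma \ref{orbit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
Suppose that $\deg M=2$ and $H^0(X,M)\ne0$. The group $G$ acts on $|M|$, which is $\bbP^0$ or $\bbP^1$ by Lemma \ref{RR}(3). By Lemma \ref{odd} it fixes a divisor $D\in|M|$. Having degree $2$, the divisor $D$ has at most two irreducible components, each of degree $1$ or $2$. As $G$ has odd order, it preserves each of them, contrary to Proposition \ref{curve}. Hence $H^0(X,M)=0$ if $\deg M=2$. Applying this to $2M$, we get the same vanishing if $\deg M=1$.

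The class $K_X-M$ is again invariant and of degree $1$ or $2$, so
$$h^2(X,M)=h^0(X,K_X-M)=0.$$
Finally $h^1(X,M)=0$, because $\chi(M)=0$ by Lemma \ref{RR}(1).
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}}

Take $G=\Aut(X)$. By Theorem \ref{inv} we need only check that $G$ fixes the classes of $L_0$, $2L_0$ and $2L$.

The class $L_0$ is fixed because it is the only cubic root of the invariant class $K_X$. Hence $2L_0$ is fixed, and it equals $2(L_0+t)$ whenever $2t=0$. In Theorem \ref{main2} the invariance of $2L$ is a hypothesis. In Theorem \ref{main}, for each $g\in G$ the class $g^*L-L$ has degree $0$, so it is a torsion class. By \eqref{H1} it is killed by $2$, that is, $g^*(2L)\cong 2L$. \qed

\section{Exceptional sequences}

A sequence of line bundles $E_0,E_1,E_2$ is {\it exceptional} if $\Ext^i(E_j,E_j)=0$ for $i>0$ and $\Ext^i(E_j,E_k)=0$ for all $i$ when $j>k$. For $E_j=-jL_0$ we have
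$$\Ext^i(E_j,E_k)=H^i(X,(j-k)L_0).$$
The first condition holds because $p_g=q=0$, and the second by Theorems \ref{main} and \ref{main2}. This proves Corollary \ref{cor}.

\end{document}
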